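\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal transmission eigenvalue-free regions]{Optimal transmission eigenvalue-free regions near the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interior transmission problem in which one medium carries a damping term that is nonzero on the boundary. Assuming only that the geodesics of both media reach the boundary, we prove that the region $\{|\im\lambda|\le C(|\lambda|+1)^{-3/2},\ \re\lambda\neq0\}$ contains no transmission eigenvalues. The exponent $3/2$ drops by $1/2$ if no geodesic of the undamped medium is trapped in the closed domain, and by $1$ if the damped medium is not faster than the undamped one at the boundary. When both conditions hold, a full strip is free. All four exponents are optimal. In particular, the exceptional sets in two earlier theorems of Vodev can be removed, as he conjectured.
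\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded, connected open set $\Omega\subset\R^d$, $d\ge2$, whose boundary $\Gamma$ is of class $C^\infty$, and denote by $\nu$ the inner unit normal. Let $c_j,n_j\in C^\infty(\overline\Omega)$, $j=1,2$, be strictly positive, and let $m\in C^\infty(\overline\Omega)$ be a real function which does not change sign. We call $\lambda\in\mathbb C$ a transmission eigenvalue when the system
\begin{equation}\label{itp}
\left\{
\begin{array}{l}
(\nabla c_1\nabla+\lambda^2n_1+i\lambda m)u_1=0\quad\mbox{in }\Omega,\\
(\nabla c_2\nabla+\lambda^2n_2)u_2=0\quad\mbox{in }\Omega,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2\quad\mbox{on }\Gamma
\end{array}
\right.
\end{equation}
admits a nonzero solution in $H^1(\Omega)\times H^1(\Omega)$. The background in scattering theory can be found in \cite{CCH}. A damping $m\not\equiv0$ rules out nonzero real eigenvalues, and Robbiano \cite[Theorem 8]{R} excluded an exponentially thin neighbourhood of the real axis (for $c_1=c_2=1$). We determine how far this neighbourhood can be enlarged when
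\begin{equation}\label{damp}
m(x)\ne0\quad\mbox{for all }x\in\Gamma .
\end{equation}

Extend $c_j,n_j$ to smooth positive functions on $\R^d$ which are constant near infinity, and put $g_j=\frac{c_j}{n_j}|\xi|^2$. For such a Hamiltonian $g$, a $g$-geodesic is the projection to $\R^d$ of an integral curve of the Hamilton field $H_g$ in $\{g=1\}$. We distinguish two nontrapping conditions, neither of which depends on the extension:
\begin{equation}\label{weak}
\begin{array}{c}
\mbox{there is $T>0$ such that every $g$-geodesic issued from a point of $\Omega$}\\
\mbox{meets $\Gamma$ at some time in $[0,T]$;}
\end{array}
\end{equation}
\begin{equation}\label{strong}
\mbox{no $g$-geodesic stays in $\overline\Omega$ for all $t\in\R$.}
\end{equation}
By compactness, (\ref{strong}) implies (\ref{weak}). A hemisphere satisfies (\ref{weak}) but not (\ref{strong}). Let $x_1$ be the signed distance to $\Gamma$, positive in $\Omega$. As in \cite{V1}, $\Gamma$ is called $g$-strictly concave if $H_g^2x_1<0$ wherever $x_1=H_gx_1=0$ and $g=1$. In that case a geodesic cannot touch $\Gamma$ without leaving $\overline\Omega$, so the two conditions are equivalent.

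The closest earlier results are due to Vodev. In \cite{V1} he assumed (\ref{damp}), condition (\ref{weak}) for $g_1$ and $g_2$, that $c_1\neq c_2$ on $\Gamma$, and that $\Gamma$ is $g_2$-strictly concave. For every $N>1$ he obtained the eigenvalue-free region
\begin{equation}\label{old1}
C_N(|\lambda|+1)^{-N}\le|\im\lambda|\le C(|\lambda|+1)^{-1},
\end{equation}
and he replaced the upper bound by a constant when
\begin{equation}\label{oldc}
n_1/c_1>n_2/c_2\quad\mbox{and}\quad c_1<c_2\quad\mbox{on }\Gamma .
\end{equation}
In \cite{V2} the geometric hypotheses are replaced by bounds $\lambda^{-1}\tau_j(\lambda)$ for the cut-off resolvents of the two media, with $\tau_j$ of polynomial growth. The free region found there is
\begin{equation}\label{old2}
|\im\lambda|\le C|\lambda|^{-k_1-k_2}\tau_1(|\lambda|)^{-10+4k_1}\tau_2(|\lambda|)^{-2},\qquad|\lambda|>1,
\end{equation}
with the exception of the points within $C_N|\lambda|^{-N}$ of a square root of a Dirichlet eigenvalue of the second medium. Here $k_1=0$ if (\ref{oldc}) holds and $\tau_1=o(\lambda^{1/4})$, $k_2=0$ if $\Gamma$ is $g_2$-strictly concave and $\tau_2=o(\lambda^{1/2})$, and $k_j=1$ otherwise. Both papers conjecture that the excluded sets near the real axis contain no eigenvalues.

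To state our results, consider the condition
\begin{equation}\label{speed}
n_1/c_1\ge n_2/c_2\quad\mbox{on }\Gamma,
\end{equation}
and put $\kappa=\kappa_1+\kappa_2$, where
$$
\kappa_1=\begin{cases}0&\mbox{if (\ref{speed}) holds},\\ 1&\mbox{otherwise},\end{cases}
\qquad
\kappa_2=\begin{cases}0&\mbox{if $g_2$ satisfies (\ref{strong})},\\ 1/2&\mbox{otherwise}.\end{cases}
$$

\begin{Theorem}\label{main}
Assume (\ref{damp}), and let $g_1$ and $g_2$ satisfy (\ref{weak}). Then, for some $C>0$, no transmission eigenvalue lies in the region
\begin{equation}\label{region}
-C\le{\rm sign}(m)\,\im\lambda\le C(|\lambda|+1)^{-\kappa},\qquad\re\lambda\ne0 .
\end{equation}
\end{Theorem}

None of the four values $\kappa=0,\frac12,1,\frac32$ can be lowered, in any dimension.

\begin{Theorem}\label{sharp}
Let $\Omega$ be the unit ball and let $c_1,n_1,m$ be positive constants with $c_1\ne n_1$. Suppose that either
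$$
{\rm (a)}\ \ c_2=n_2=1,\qquad\mbox{or}\qquad
{\rm (b)}\ \ c_2=\Big(\frac2{1+|x|^2}\Big)^{d-2},\quad n_2=\Big(\frac2{1+|x|^2}\Big)^{d}.
$$
Then there are transmission eigenvalues $\lambda_k$ such that $\re\lambda_k\to\infty$ and $C^{-1}\le|\lambda_k|^\kappa|\im\lambda_k|\le C$.
\end{Theorem}

In case (a) we have $\kappa_2=0$. In case (b) the second medium is a hemisphere and $\kappa_2=1/2$. In both cases $\kappa_1=0$ exactly when $n_1>c_1$.

Our method also applies in the setting of \cite{V2}. There $\Omega=\Omega_\sharp\setminus\overline{\mathcal O}$ is connected, where $\Omega_\sharp$ is a smooth bounded domain and $\mathcal O\Subset\Omega_\sharp$ is a smooth obstacle, possibly empty. One puts $\Gamma=\partial\Omega_\sharp$ and adds to (\ref{itp}) the condition $u_1=u_2=0$ on $\partial\mathcal O$. Let $G$ be the Dirichlet realization of $-n_2^{-1}\nabla c_2\nabla$ in $\R^d\setminus\overline{\mathcal O}$. Suppose that
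\begin{equation}\label{res}
\|\chi(G-(\lambda+i0)^2)^{-1}\chi\|_{L^2\to L^2}\le C\lambda^{-1}\tau_2(\lambda),\qquad\lambda\gg1,
\end{equation}
where $\chi\in C_0^\infty(\R^d)$ equals $1$ near $\overline\Omega$ and $\tau_2\ge1$ is nondecreasing.

\begin{Theorem}\label{trap}
Assume (\ref{damp}) and (\ref{res}), and let $k_2$ be as in (\ref{old2}). Then, for some $C>0$, no transmission eigenvalue lies in the region
$$
0\le{\rm sign}(m)\,\im\lambda\le C|\lambda|^{-\kappa_1-k_2/2}\tau_2(|\lambda|)^{-2},\qquad|\lambda|\ge1 .
$$
\end{Theorem}

\noindent{\bf Remark 1.} Under the hypotheses of \cite{V1} we have $\kappa_2=0$. Hence Theorem \ref{main} removes the lower bound in (\ref{old1}), as conjectured in Remark 2 of that paper. It also drops the conditions $c_1\ne c_2$ and $c_1<c_2$, allows equality in (\ref{speed}), and replaces strict concavity by (\ref{strong}). For instance, constant coefficients satisfying (\ref{speed}) give a free strip in every smooth domain. Some restriction at the origin is needed in (\ref{region}), since $0$ is always an eigenvalue.

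\noindent{\bf Remark 2.} Remark 4 of \cite{V1} raises the question of what remains true under (\ref{weak}) alone. By Theorems \ref{main} and \ref{sharp}, the loss is exactly $|\lambda|^{1/2}$. Theorem \ref{sharp} also shows that a free strip need not exist without (\ref{speed}), even for a ball with constant coefficients. Optimality refers here to the four classes of problems; an individual problem may have a larger free region.

\noindent{\bf Remark 3.} Theorem 1.1 of \cite{V2} gives the free region $-C\tau_1(|\lambda|)^{-2}\le{\rm sign}(m)\,\im\lambda\le0$, $|\lambda|>1$. Together with it, Theorem \ref{trap} shows that all of (\ref{old2}) is free, which settles the open problem stated in \cite{V2}. Theorem \ref{trap} needs neither a bound on $\tau_1$ nor polynomial growth of $\tau_2$. We do not claim that it is optimal.

\medskip
The exceptional sets in \cite{V1}, \cite{V2} come from the poles of the Dirichlet-to-Neumann map of the undamped medium. We avoid this map altogether. Green's formula reduces the main part of Theorem \ref{main} to the estimate
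\begin{equation}\label{goal}
\|u_2\|_{L^2(\Omega)}\le C|\lambda|^{\kappa/2}\|u_1\|_{L^2(\Omega_\delta)},
\end{equation}
where $\Omega_\delta$ is a collar of $\Gamma$. To prove it we measure Cauchy data in a norm which resolves the glancing set at the scale $h^{2/3}$, $h=(\re\lambda)^{-1}$. This norm is controlled without loss by the $L^2$ norm of the solution in the collar. Passing from the norm of the first medium to that of the second costs $h^{-\kappa_1/2}$, and recovering $u_2$ from its data costs $h^{-\kappa_2/2}$. The last step is hardest under (\ref{weak}) alone, since a trapped geodesic may then graze $\Gamma$. There we linearize the flow on balls of radius $h^{1/3}$ in phase space. Condition (\ref{weak}) becomes a covering by half-spaces, and we show that no state can avoid all the half-spaces of a covering.

Sections 2 and 3 treat the Cauchy data. Section 4 contains the estimate under (\ref{strong}). The covering argument is given in Section 5 and applied in Section 6. The three theorems are proved in Sections 7, 8 and 9. We use the standard semiclassical calculus as presented in \cite{DS}, \cite{Ro}, \cite{Z}.

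\section{A priori estimates for the Cauchy data}

From now on $h>0$ is small and
$$\ell=h^{2/3}.$$
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $h$, and Sobolev spaces carry their semiclassical norms. We write $\|\cdot\|$ for the $L^2$ norm over the set where a function is defined, and $\|\cdot\|_0$, $\langle\cdot,\cdot\rangle_0$ for the norm and the scalar product of $L^2(\Gamma)$. Spectral projections are denoted by $\one_{A\le a}$ and so on. Finally, $\langle t\rangle=(1+t^2)^{1/2}$ and $t_-=\max(-t,0)$.

Let $(c,n)$ be one of the pairs $(c_j,n_j)$, and put
$$\cP=h^2\nabla c\nabla+n,\qquad\widetilde n=n/c,\qquad g=|\xi|^2/\widetilde n .$$
Fix $\delta>0$ so small that the normal coordinates $(x_1,x')\in\R\times\Gamma$ are valid for $|x_1|<2\delta$ and that $|m|$ is bounded below on $\Omega_\delta=\cV\cap\Omega$, where $\cV=\{|x_1|<\delta\}$. Write $dx=J\,dx_1dx'$, with $dx'$ the surface measure of $\Gamma$. The substitution $y=(cJ)^{1/2}u$ gives
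\begin{equation}\label{eqy}
h^2\partial_{x_1}^2y+R(x_1)y=(J/c)^{1/2}\cP u+h^2qy,\qquad R(x_1)=h^2\Delta(x_1)+\widetilde n(x_1,\cdot).
\end{equation}
Here $q$ is a smooth function and $\Delta(x_1)$ is a smooth family of second order elliptic operators, self-adjoint in $L^2(\Gamma)$. Both are independent of $h$, and $\Delta(0)=\Delta_\Gamma\le0$ is the Laplace--Beltrami operator. We rescale by setting
$$
Y(s)=(\cU u)(s)=\ell^{1/2}y(\ell s),\qquad B(s)=\ell^{-1}R(\ell s),\qquad B=B(0)=\ell^2\Delta_\Gamma+\ell^{-1}\widetilde n|_\Gamma .
$$
The map $\cU$ preserves $L^2$ norms up to constants, and
\begin{equation}\label{eqY}
Y''+B(s)Y=\ell^{-1}\cU(c^{-1}\cP u)+\ell^2qY,
\end{equation}
\begin{equation}\label{Bb}
\ell B(s),\ B'(s)=O(1):H^2(\Gamma)\to L^2(\Gamma)\quad\mbox{and}\quad L^2(\Gamma)\to H^{-2}(\Gamma).
\end{equation}
For $|a|\le2$ the norm of $H^a(\Gamma)$ is equivalent to $\|\langle\ell B\rangle^{a/2}\cdot\|_0$. Let $\Pi=\psi_0(\ell B)$, where $\psi_0\in C_0^\infty(\R;[0,1])$ equals $1$ on $[-1,\max_\Gamma\widetilde n]$. This is a smoothing $h$-pseudodifferential operator. Since $h/\ell=\ell^{1/2}$, we get
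\begin{equation}\label{Pi}
\Pi=O(1):L^2(\Gamma)\to H^2(\Gamma),\qquad[B(s),\Pi]=O(\ell^{1/2}):L^2(\Gamma)\to L^2(\Gamma).
\end{equation}

If $u,\cP u\in L^2(\Omega)$, then by (\ref{eqy}) $y$ is a $C^1$ function of $x_1\in[0,\delta]$ with values in $H^{-2}(\Gamma)$. Put $f=y(0)$ and $\omega=h\partial_{x_1}y(0)$, so that $Y(0)=\ell^{1/2}f$ and $Y'(0)=\omega$. We measure these data by
$$\cC(u)=\|\rho_0(B)Y(0)\|_0+\|\rho_1(B)Y'(0)\|_0,$$
where
$$
\rho_0(t)=\begin{cases}\langle t\rangle^{1/2},&t\ge0,\\ \langle t\rangle^{-1/4},&t\le0,\end{cases}
\qquad
\rho_1(t)=\begin{cases}1,&t\ge0,\\ \langle t\rangle^{-3/4},&t\le0.\end{cases}
$$
On the spectrum of $B$ we have $t\le C/\ell$. Hence both $\ell^{1/2}\rho_0(t)\langle\ell t\rangle^{1/4}$ and $\rho_1(t)\langle\ell t\rangle^{3/4}$ lie there between $C^{-1}\ell^{3/4}$ and $C$, and
\begin{equation}\label{crude}
\cC(u)\lesssim\|f\|_{H^{-1/2}}+\|\omega\|_{H^{-3/2}}\lesssim h^{-1/2}\cC(u).
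\end{equation}

The next theorem bounds $\cC(u)$, and shows that $u$ can be extended across $\Gamma$ at the price of a source of size $\cC(u)$ in a layer of width $\ell$. Related trace estimates near the glancing set appear in \cite{Ta}, \cite{BHT}.

\begin{Theorem}\label{data}
Let $u,\cP u\in L^2(\Omega)$. Then
\begin{equation}\label{trace}
\cC(u)\lesssim\|u\|_{L^2(\Omega_\delta)}+h^{-1}\|\cP u\|_{L^2(\Omega_\delta)} .
\end{equation}
Moreover, there is $w\in H^2(\R^d)$, equal to $\one_\Omega u$ outside $\cV$, such that
\begin{equation}\label{layer}
\cP w=\ell F+hF_0,\qquad{\rm supp}\,F\subset\{|x_1|\le\ell\},
\end{equation}
\begin{equation}\label{ext}
\|w-\one_\Omega u\|+\|F\|\lesssim\cC(u),\qquad\|F_0\|\lesssim\cC(u)+h^{-1}\|\cP u\|.
\end{equation}
\end{Theorem}

We begin with an inequality of Rellich type.

\begin{lemma}\label{rellich}
Let $I$ be an interval in $\{|s|\le\delta/\ell\}$ of length $\asymp\ell^{-1}$, with left endpoint $a$. Let $Y\in L^2(I;H^2(\Gamma))$ satisfy $Y''+B(s)Y=G_1+\ell^{1/2}G_0$, where $G_1$ is supported in $I_1=[a+1,a+3]$. Then
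$$\|Y'\|_{L^2(I_1\times\Gamma)}\lesssim D:=\|Y\|_{L^2(I;H^2(\Gamma))}+\|G_0\|+\|G_1\|.$$
\end{lemma}

{\it Proof.} Denote the left-hand side by $A$, and put $\widetilde G=G_1+\ell^{1/2}G_0$. The equation gives $\|Y''\|\lesssim\ell^{-1}D$, so $\|Y'\|\lesssim\ell^{-1/2}D$ by interpolation. Hence the energy $E(s)=\|Y'\|_0^2+\langle B(s)Y,Y\rangle_0$ satisfies $\int_I|E|\lesssim\ell^{-1}D^2$, and $|E|\lesssim D^2$ at some point of $I$. Since
$$E'=2\re\langle\widetilde G,Y'\rangle_0+\langle B'(s)Y,Y\rangle_0,$$
it follows that $\sup_I|E|\lesssim D^2+DA$. Now integrate the identity
$$2\|Y'\|_0^2=E+\tfrac12(\|Y\|_0^2)''-\re\langle\widetilde G,Y\rangle_0$$
against a nonnegative function in $C_0^\infty((a,a+4))$ equal to $1$ on $I_1$. This gives $A^2\lesssim D^2+DA$.
\eproof

{\it Proof of Theorem \ref{data}.} For a scalar function $z\in H^2(0,3)$ we have
\begin{equation}\label{s1}
\langle t\rangle^{-1/2}|z(0)|^2+\langle t\rangle^{-3/2}|z'(0)|^2\lesssim\int_0^1\big(|z|^2+\langle t\rangle^{-2}|z''+tz|^2\big)ds,\qquad t\in\R,
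\end{equation}
\begin{equation}\label{s2}
t|z(0)|^2+|z'(0)|^2\lesssim\int_1^3|z'|^2ds+\int_0^3|z''+tz|^2ds,\qquad t\ge1,
\end{equation}
uniformly in $t$. The first bound is the Sobolev inequality rescaled to $(0,\langle t\rangle^{-1/2})$. The second is immediate for solutions of $z''+tz=0$, and follows in general by variation of constants.

Let $D$ be the right-hand side of (\ref{trace}), and expand $Y$ in eigenfunctions of $B$. By (\ref{eqY}) and (\ref{Bb}), the norm of $\langle B\rangle^{-1}(Y''+BY)$ in $L^2((0,1)\times\Gamma)$ is $O(D)$. Thus (\ref{s1}) bounds the contribution to $\cC(u)$ of the eigenvalues $t\le1$. For $t\ge1$ the coefficients of $Y$ are those of $\Pi Y$. By (\ref{eqY}) and (\ref{Pi}), $(\partial_s^2+B(s))\Pi Y$ has norm $O(\ell^{1/2}D)$ on $(0,\delta/\ell)$. Hence $(\partial_s^2+B)\Pi Y$ has norm $O(D)$ on $(0,3)$, and by Lemma \ref{rellich} so has $\Pi Y'$ on $(1,3)$. Now (\ref{s2}) completes the proof of (\ref{trace}).

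To construct $w$, let $\sigma(t)=(i-t)^{1/2}$ with $\re\sigma>0$. Then $|\sigma(t)|=\langle t\rangle^{1/2}$, and $\re\sigma(t)\gtrsim\langle t\rangle^{1/2}$ for $t\le0$. Put
$$W(s)=\tfrac12e^{-|s|\sigma(B)}\big({\rm sign}(s)Y(0)-\sigma(B)^{-1}Y'(0)\big).$$
For $s\ne0$ we have $W''+BW=iW$. At $s=0$ the functions $W$ and $W'$ jump by $Y(0)$ and $Y'(0)$. Choose $\chi\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and let $W_\infty=\one_{\ell B\le-1}W$. Integrating in $s$ on each eigenspace of $B$, we find
\begin{equation}\label{W}
\|\chi W\|+\|\chi''W\|+\|\chi'W'\|\lesssim\cC(u),\qquad\|s\chi W_\infty\|\lesssim\ell^{1/2}\cC(u).
\end{equation}
Set $w_0=\one_\Omega u-\cU^{-1}(\chi W)$. The jumps cancel, so $\cP w_0-\one_\Omega\cP u$ is supported in $\{|x_1|\le\ell\}$ and equals
$$-\ell c\,\cU^{-1}\big((i-\ell^2q)\chi W+2\chi'W'+\chi''W+(B(s)-B)\chi W\big).$$
By (\ref{Bb}) and (\ref{W}), the term $(B(s)-B)\chi W_\infty$ is $O(\ell^{1/2}\cC(u))$ in $L^2(\R;H^{-2}(\Gamma))$. The rest of the bracket is $O(\cC(u))$ in $L^2$, because the $H^2(\Gamma)$ and $L^2(\Gamma)$ norms of $W-W_\infty$ are comparable. Therefore
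$$\cP w_0=\one_\Omega\cP u+\ell F+hF_1,\qquad\|F\|+\|F_1\|_{H^{-2}(\R^d)}\lesssim\cC(u),$$
with $F$ and $F_1$ supported in $\{|x_1|\le\ell\}$. The function $b=(\cP-2n)^{-1}hF_1$ satisfies $\|b\|\lesssim h\cC(u)$. Take $\chi_1\in C_0^\infty(\cV)$, independent of $h$ and equal to $1$ near $\Gamma$. Then
$$\cP(\chi_1b)=hF_1+2n\chi_1b+[\cP,\chi_1]b,$$
and $\|[\cP,\chi_1]b\|\lesssim\|b\|$ by interior elliptic estimates. So $w=w_0-\chi_1b$ satisfies (\ref{layer}) and (\ref{ext}). It belongs to $H^2$ by ellipticity.
\eproof

\section{Comparison of the Cauchy data of the two media}

Let $(u_1,u_2)$ solve (\ref{itp}) with $h=(\re\lambda)^{-1}$ small and $|\im\lambda|\le1$. An index $j$ marks the objects of Section 2 built from $c_j,n_j,u_j$. The equations read
\begin{equation}\label{ej}
\cP_ju_j=he_ju_j,\qquad|e_1|\lesssim|\im\lambda|+|m|,\qquad|e_2|\lesssim|\im\lambda|.
\end{equation}
The boundary conditions become
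\begin{equation}\label{bc}
f_2=\gamma f_1,\qquad\omega_2=\gamma^{-1}\omega_1+h\gamma_1f_1,
\end{equation}
where $\gamma=(c_2/c_1)^{1/2}$ and $\gamma_1\in C^\infty(\Gamma)$ is independent of $h$.

\begin{Theorem}\label{compare}
We have $\cC_2(u_2)\lesssim h^{-\kappa_1/2}\|u_1\|_{L^2(\Omega_\delta)}$.
\end{Theorem}

When $\kappa_1=0$, the proof rests on an almost orthogonality property of the spectral projections of $B_1$ and $B_2$.

\begin{lemma}\label{offdiag}
Assume (\ref{speed}) and let $\beta\in C^\infty(\Gamma)$. If $a-b\ge1$, then
$$\|\one_{B_2\ge a}\,\beta\,\one_{B_1\le b}\|\lesssim(1+a_-)^{1/2}(a-b)^{-1}.$$
\end{lemma}

{\it Proof.} The function $V=B_1-B_2=\ell^{-1}(\widetilde n_1-\widetilde n_2)|_\Gamma$ is nonnegative. The gradient of a smooth nonnegative function on $\Gamma$ is bounded by a multiple of its square root, so $|\nabla V|\lesssim\ell^{-1/2}V^{1/2}$. For $t\ge0$ the function $\beta_t=\beta e^{-tV}$ therefore satisfies
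$$|\nabla\beta_t|\lesssim1+(t/\ell)^{1/2},\qquad|\Delta_\Gamma\beta_t|\lesssim1+t/\ell .$$
If $v$ is in the range of $\one_{B_2\ge a}$, then $\ell^2\|\nabla v\|_0^2\le(C\ell^{-1}+a_-)\|v\|_0^2$. Since $[B_1,\beta_t]=\ell^2[\Delta_\Gamma,\beta_t]$, we get, after taking adjoints,
$$\|\one_{B_2\ge a}[B_1,\beta_t]\|\lesssim(1+t)(1+a_-)^{1/2}.$$
The operator $S(t)=\one_{B_2\ge a}e^{-tB_2}\beta_te^{tB_1}\one_{B_1\le b}$ has norm $O(e^{-t(a-b)})$, and
$$S'(t)=-\one_{B_2\ge a}e^{-tB_2}[B_1,\beta_t]e^{tB_1}\one_{B_1\le b}.$$
Hence $\|S(0)\|\lesssim(1+a_-)^{1/2}\int_0^\infty(1+t)e^{-t(a-b)}dt$.
\eproof

{\it Proof of Theorem \ref{compare}.} By (\ref{trace}) and (\ref{ej}), $\cC_1(u_1)\lesssim\|u_1\|_{L^2(\Omega_\delta)}$. By (\ref{crude}) and (\ref{bc}), we always have $\cC_2(u_2)\lesssim h^{-1/2}\cC_1(u_1)$. Assume now (\ref{speed}). Since $\rho_1\le\rho_0$ and $hf_1=\ell Y_1(0)$, it is enough to prove that
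\begin{equation}\label{weights}
\|\rho_i(B_2)\beta v\|_0\lesssim\|\rho_i(B_1)v\|_0,\qquad i=0,1,\quad\beta\in C^\infty(\Gamma).
\end{equation}
Let $I_0=(-2,2)$, and let $I_k=[2^k,2^{k+1})$ and $I_{-k}=-I_k$ for $k\ge1$. On $I_k$ the weight $\rho_i$ is comparable to a number $\rho_{i,k}$, where $(\rho_{0,k},\rho_{1,k})$ equals $(2^{k/2},1)$ for $k\ge0$ and $(2^{k/4},2^{3k/4})$ for $k\le0$. Put
$$S_{kj}=\rho_{i,k}\,\rho_{i,j}^{-1}\,\|\one_{B_2\in I_k}\,\beta\,\one_{B_1\in I_j}\|.$$
For $i=1$, the bound (\ref{weights}) is trivial on the range of $\one_{B_1>-2}$, so in this case we consider only $j\le-1$. If $k\le j+1$, the quotient of the weights alone gives $S_{kj}\lesssim2^{-|k-j|/4}$. If $k\ge j+2$, let $N=\max(|j|,|k|)$. Then ${\rm dist}(I_k,I_j)\gtrsim2^N$, and the values above give $\rho_{i,k}\rho_{i,j}^{-1}2^{k_-/2}\le2^{3N/4}$. By Lemma \ref{offdiag}, $S_{kj}\lesssim2^{-N/4}\le2^{-|k-j|/8}$. Schur's test now yields (\ref{weights}).
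\eproof

\section{A priori estimates under the condition (\ref{strong})}

We keep the notation of Section 3.

\begin{Theorem}\label{noloss}
Let $g_2$ satisfy (\ref{strong}). If $h$ and $|\im\lambda|$ are small enough, then
$$\|u_2\|\lesssim\cC_2(u_2)+\|u_1\|_{L^2(\Omega_\delta)}.$$
\end{Theorem}

{\it Proof.} We argue by contradiction with semiclassical measures, in the manner of \cite{GL}, \cite{B}. The idea of propagating through $\Gamma$ a solution extended by zero goes back to \cite{BLR}. If the theorem fails, there is a sequence of solutions with
$$h\to0,\qquad\im\lambda\to0,\qquad\|u_2\|=1,\qquad\cC_2(u_2)+\|u_1\|_{L^2(\Omega_\delta)}\to0 .$$
Let $w$ be the extension of $u_2$ given by Theorem \ref{data}. Then $w-\one_\Omega u_2$, $F$ and $F_0$ tend to $0$ in $L^2$, and $w$ is bounded in $H^2$. Put $v=c_2^{1/2}w$ and $P_0=-c_2^{-1/2}\cP_2c_2^{-1/2}$. The operator $P_0$ is self-adjoint, with principal symbol $p=|\xi|^2-\widetilde n_2$. In $\cV$ we have $p=\xi_1^2-r(x,\xi')$, where $r$ is the principal symbol of $R_2$. Along a subsequence, $v$ has a semiclassical measure $\mu\ne0$, supported in the compact set $\{p=0,\ x\in\overline\Omega\}$. We claim that
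\begin{equation}\label{inv}
\mu(H_pa)=0\qquad\mbox{for all }a\in C_0^\infty(T^*\R^d).
\end{equation}
Granting this, ${\rm supp}\,\mu$ is invariant under the flow of $H_p$. On $\{p=0\}$ this flow is a reparametrization of that of $H_{g_2}$, and we contradict (\ref{strong}).

If $A$ quantizes $a$, then
\begin{equation}\label{comm}
\mu(H_pa)=\lim\ ih^{-1}\big(\langle Av,P_0v\rangle-\langle P_0v,A^*v\rangle\big).
\end{equation}
When $a$ vanishes near $\Gamma$, we can take the kernel of $A$ supported away from $\Gamma$. Then $F$ does not contribute and the limit is $0$. It remains to consider $a$ supported over $\cV$. Near ${\rm supp}\,\mu$ we approximate $a$ in $C^1$ by polynomials in $\xi_1$. We may then replace $\xi_1^2$ by $r$, because $H_p(bp)=pH_pb$ vanishes on ${\rm supp}\,\mu$. So it suffices to treat $a=a_0\xi_1$ and $a=a_0$, with $a_0\in C_0^\infty((-\delta,\delta)\times T^*\Gamma)$ real. Such symbols may be tested against $\mu$, since $v$ is bounded in $H^2$. Let $A_0(x_1)$ be a self-adjoint smoothing quantization of $a_0$ on $\Gamma$.

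For $a=a_0\xi_1$ take $A=A_0hD_{x_1}$, and let $Y=\cU_2w$. As $hD_{x_1}=\ell^{1/2}D_s$ and $\ell^{3/2}=h$, the expression in (\ref{comm}) is bounded by a multiple of
$$\|F\|\big(1+\|Y'\|_{L^2((-1,1)\times\Gamma)}\big)+\|F_0\|.$$
This tends to $0$ by Lemma \ref{rellich}, applied on $(-2,\delta/\ell)$.

For $a=a_0$ we compare the fluxes of the two solutions. By (\ref{eqy}) and (\ref{ej}),
$$h^2\partial_{x_1}^2y_j+R_jy_j=h\widetilde e_jy_j,\qquad\widetilde e_1=O(1),\quad\widetilde e_2\to0 .$$
By interpolation, the norm of $hD_{x_1}y_j$ in $L^2((0,\delta);H^{-2}(\Gamma))$ is $O(\|u_j\|_{L^2(\Omega_\delta)})$. Differentiating $\im\langle h\partial_{x_1}y_j,A_0y_j\rangle_0$ in $x_1$, we find that $\Phi_j=\im\langle\omega_j,A_0(0)f_j\rangle_0$ equals
$$
-\int_0^\delta\Big(\frac i{2h}\langle[A_0,R_j]y_j,y_j\rangle_0+\re\langle hD_{x_1}y_j,A_0'y_j\rangle_0+\im\langle\widetilde e_jy_j,A_0y_j\rangle_0\Big)dx_1 .
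$$
In particular $\Phi_1=O(\|u_1\|^2_{L^2(\Omega_\delta)})\to0$. Next, the difference $(c_2J)^{1/2}w-\one_{x_1>0}y_2$ tends to $0$ in $L^2$. On each side of $\Gamma$, its image under $(hD_{x_1})^2$ is bounded in $L^2_{x_1}H^{-2}(\Gamma)$. So its image under $hD_{x_1}$ tends to $0$ in that space. In the formula for $\Phi_2$ we may thus replace $y_2$ by $(c_2J)^{1/2}w$ and integrate over $(-\delta,\delta)$, with an error $o(1)$. This gives $\Phi_2\to-\frac12\mu(H_pa_0)$.

Finally, $\gamma^{-1}A_0(0)\gamma-A_0(0)$ is smoothing and $O(h)$. Hence (\ref{bc}), (\ref{crude}) and (\ref{trace}) give
$$|\Phi_2-\Phi_1|\lesssim h\big(\|f_1\|_{H^{-1/2}}+\|\omega_1\|_{H^{-3/2}}\big)^2\lesssim\|u_1\|^2_{L^2(\Omega_\delta)}\to0 .$$
Therefore $\mu(H_pa_0)=0$, and (\ref{inv}) is proved.
\eproof

\section{An uncertainty principle for coverings of the phase space}

Let $\Op$ be the Weyl quantization on $\R^d$, and let $S(1)$ be the class of symbols which are bounded together with all their derivatives. Put $\varepsilon=h^{1/3}$, so that $\varepsilon^2=h/\varepsilon=\ell$. For $z\in\R^{2d}$ define
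$$
(Z_1,\dots,Z_{2d})=\varepsilon^{-1}\big((x,hD_x)-z\big),\qquad\Lambda_z=1+\sum_iZ_i^2,\qquad W_z=\Lambda_z^{-d-1},
$$
and let $d\widetilde z=\varepsilon^{-2d}dz$. The operator $\Lambda_z$ is a phase space translate of a harmonic oscillator with eigenvalues $1+\varepsilon(2|\alpha|+d)$, $\alpha\in\mathbb N^d$. By Moyal's orthogonality relation, for $k\ge d$,
\begin{equation}\label{moyal}
\int\|\Lambda_z^{-k}v\|^2d\widetilde z=C_k(h)\|v\|^2,\qquad C_k(h)=(2\pi\varepsilon)^d\,{\rm tr}\,\Lambda_0^{-2k}\asymp1 .
\end{equation}
Write $Z^\alpha$ for a product of $|\alpha|$ of the $Z_i$, and ${\rm ad}_Z^\alpha$ for the corresponding iterated commutator. If $|\alpha|\le2k$, then $Z^\alpha\Lambda_z^{-k}$ and $\Lambda_z^{-k}Z^\alpha$ are $O(1)$. Since $[A,W_z]=W_z[\Lambda_z^{d+1},A]W_z$, it follows that
\begin{equation}\label{AW}
\|[A,W_z]v\|\lesssim\max_{1\le|\alpha|\le2d+2}\|{\rm ad}_Z^\alpha A\|\ \|W_zv\|.
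\end{equation}
By the Calder\'on--Vaillancourt theorem,
\begin{equation}\label{ad}
{\rm ad}_Z^\alpha\Op(a)=O(\ell^{|\alpha|}),\qquad a\in S(1).
\end{equation}
We will also use the formulas
\begin{equation}\label{duh}
[A,e^{isX}]=i\int_0^se^{i(s-s')X}[A,X]e^{is'X}ds',\qquad
\theta(X)=\theta(0)+\int\frac{e^{isX}-1}{2\pi is}\,\widehat{\theta'}(s)\,ds,
\end{equation}
where $X$ is self-adjoint and $\theta'\in C_0^\infty(\R)$. Fix a smooth function $\theta:\R\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

\begin{Theorem}\label{cover}
Let $(a_t)$ be a family of real symbols, bounded in $S(1)$ uniformly in $t$ and $h$, such that $\inf_ta_t\le\ell$ at every point of $\R^{2d}$. Put $\Theta_t=\theta(\Op(a_t)/M\ell)$. If the constant $M$ is large enough, then for all $v\in L^2(\R^d)$,
\begin{equation}\label{cov}
\|v\|^2\lesssim\int\sup_t\|W_z\Theta_tv\|^2\,d\widetilde z .
\end{equation}
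Moreover, $\|W_z\Theta_tv\|\lesssim\|W_zv\|$ uniformly in $t$ and $z$.
\end{Theorem}

We first treat affine symbols. The case of three half-planes at angles $2\pi/3$ was studied by Tsirelson \cite{Ts}. We need a constant which is uniform over all configurations.

\begin{lemma}\label{half}
Let $L_1,\dots,L_N$ be real affine functions on $\R^{2d}$ with $\min_jL_j\le0$ everywhere, and let $\widehat L_j=\Op(L_j)$. Then
$$\|v\|\le C_d\max_j\|\one_{\widehat L_j\le0}\,v\|,$$
where $C_d$ depends only on $d$.
\end{lemma}

{\it Proof.} The convex sets $\{L_j>0\}$ have no common point. By Helly's theorem we may assume that $N\le2d+1$. The range of $(L_1,\dots,L_N)$ is an affine subspace of $\R^N$ which misses the open positive orthant. Separating the two sets, we find $b_j\ge0$, not all zero, such that $\sum b_jL_j$ is a nonpositive constant. Discard the indices with $b_j=0$, replace $L_j$ by $b_jL_j$, and add a nonnegative constant to one function. This does not increase the projections, so we may assume that $\sum L_j=0$.

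The commutators $[\widehat L_i,\widehat L_j]$ are scalars. If they all vanish, the $\widehat L_j$ have a joint spectral measure carried by $\{\sum y_j=0\}$, and $\sum\one_{\widehat L_j\le0}\ge1$. Otherwise, after scaling and renumbering, all commutators have modulus at most $1$ and $[\widehat L_1,\widehat L_2]=\pm i$. By the Stone--von Neumann theorem,
\begin{equation}\label{unc}
|\widehat L_1|+|\widehat L_2|\ge c_0
\end{equation}
as quadratic forms, where $c_0>0$ is the lowest eigenvalue of $|x|+|D_x|$ on $L^2(\R)$.

Let $\epsilon_0=c_0/(4N^2)$. Choose $\chi\in\mathcal S(\R)$ with $\|\chi\|=1$ and ${\rm supp}\,\widehat\chi\subset[-\epsilon_0,\epsilon_0]$, and put
$$K_y=\chi(\widehat L_N-y_N)\cdots\chi(\widehat L_1-y_1),\qquad y\in\R^N .$$
Integrating successively in $y_N,\dots,y_1$ gives $\int\|K_yv\|^2dy=\|v\|^2$ for every $v$. Suppose that $\|v\|=1$ and that $\|\one_{\widehat L_j\le0}v\|\le\eta$ for all $j$, where $\eta>0$. Then
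$$
\int\|(\widehat L_j-y_j)K_yv\|^2dy\le C,\qquad\int\|\one_{\widehat L_j\le-N\epsilon_0}K_yv\|^2dy\le\eta^2 .
$$
For the first bound, commute $\widehat L_j-y_j$ up to the $j$-th factor. Each resulting term is a bounded multiple of a product like $K_y$, with one factor $\chi(s)$ replaced by $\chi'(s)$ or $s\chi(s)$. For the second, note that conjugation by $e^{is\widehat L_i}$ shifts $\widehat L_j$ by at most $|s|$. Hence $\one_{\widehat L_j\le-N\epsilon_0}K_y\one_{\widehat L_j>0}=0$.

Consequently there is $y$ such that $K_yv\ne0$ and $v'=K_yv/\|K_yv\|$ satisfies
$$\|(\widehat L_j-y_j)v'\|\le C,\qquad\|\one_{\widehat L_j\le-N\epsilon_0}v'\|\le C\eta\qquad\mbox{for all }j .$$
All constants depend only on $d$. We may assume that $C\eta\le1/2$. The two bounds then force $y_j\ge-C'$, so that $\|(\widehat L_j)_-v'\|\le C+C'$. It follows that $\langle(\widehat L_j)_-v',v'\rangle\le N\epsilon_0+C''\eta$. Since $\sum\widehat L_jv'=0$, (\ref{unc}) gives
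$$c_0\le\sum_j\langle|\widehat L_j|v',v'\rangle=2\sum_j\langle(\widehat L_j)_-v',v'\rangle\le c_0/2+2NC''\eta .$$
Thus $\eta$ is bounded below by a positive constant depending only on $d$.
\eproof

{\it Proof of Theorem \ref{cover}.} The constants below do not depend on $M\ge1$, $t$ or $z$. Let $X=\Op(a_t)/M\ell$. By (\ref{ad}) and repeated use of the first formula in (\ref{duh}),
$${\rm ad}_Z^\alpha e^{isX}=O(M^{-1}|s|\langle s\rangle^{|\alpha|-1}),\qquad|\alpha|\ge1 .$$
The second formula gives ${\rm ad}_Z^\alpha\Theta_t=O(M^{-1})$. By (\ref{AW}),
\begin{equation}\label{TW}
\|[\Theta_t,W_z]v\|\lesssim M^{-1}\|W_zv\|,
\end{equation}
which implies the last assertion of the theorem.

Fix $z$, let $L_t$ be the first order Taylor polynomial of $a_t$ at $z$, and put $\widetilde X=\widehat L_t/M\ell$. We have $a_t(\zeta)-L_t(\zeta)=\sum b_{ij}(\zeta)(\zeta-z)_i(\zeta-z)_j$ with $b_{ij}$ bounded in $S(1)$. Hence $X-\widetilde X=M^{-1}\sum_{|\alpha|\le2}O(1)Z^\alpha$, and
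$$\|(X-\widetilde X)u\|\lesssim M^{-1}\|\Lambda_zu\|$$
for $u$ in the domain of $\Lambda_z$. Conjugation by $e^{is\widetilde X}$ shifts each $Z_i$ by $O(|s|)$. So Duhamel's formula gives $\|(e^{isX}-e^{is\widetilde X})u\|\lesssim M^{-1}|s|\langle s\rangle^2\|\Lambda_zu\|$, and by (\ref{duh}),
\begin{equation}\label{lin}
\|(\Theta_t-\theta(\widehat L_t/M\ell))u\|\lesssim M^{-1}\|\Lambda_zu\|.
\end{equation}

On the cube $\{\max_i|\zeta_i-z_i|\le M^{1/3}\varepsilon\}$ we have $|a_t-L_t|\lesssim M^{2/3}\ell$. For large $M$ the open sets $\{L_t<M\ell/2\}$ therefore cover the cube, and finitely many of them suffice. Together with the half-spaces $\{\pm(\zeta_i-z_i)\ge M^{1/3}\varepsilon\}$ they cover $\R^{2d}$. Also $\|\one_{\pm Z_i\ge M^{1/3}}u\|\lesssim M^{-1/3}\|\Lambda_zu\|$. Thus Lemma \ref{half} and (\ref{lin}) give
$$\|u\|\lesssim\sup_t\|\Theta_tu\|+M^{-1/3}\|\Lambda_zu\|.$$
Taking $u=W_zv$ and using (\ref{TW}), we obtain
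$$\|W_zv\|\lesssim\sup_t\|W_z\Theta_tv\|+M^{-1/3}\|\Lambda_z^{-d}v\|.$$
Square and integrate in $z$; the supremum is lower semicontinuous, hence measurable. By (\ref{moyal}) the last term is absorbed when $M$ is large, and (\ref{cov}) follows.
\eproof

\section{A priori estimates under the condition (\ref{weak})}

We return to the notation of Section 2.

\begin{Theorem}\label{loss}
Let $g$ satisfy (\ref{weak}). If $h$ is small enough and $w\in H^2(\R^d)$ satisfies (\ref{layer}), then
\begin{equation}\label{K}
\|w\|\lesssim h^{-1/4}\big(\|w\|_{L^2(\R^d\setminus\Omega)}+\|F\|\big)+\|F_0\|.
\end{equation}
Consequently, whenever $u,\cP u\in L^2(\Omega)$,
\begin{equation}\label{K2}
\|u\|\lesssim h^{-1/4}\cC(u)+h^{-1}\|\cP u\|.
\end{equation}
\end{Theorem}

Note that (\ref{K2}) follows at once from (\ref{K}) and Theorem \ref{data}. For a Dirichlet eigenfunction with large eigenvalue $\lambda^2$ it gives $\|\partial_\nu u\|_0\gtrsim\lambda^{3/4}\|u\|$. Hassell and Tao \cite{HT} proved the lower bound $\lambda\|u\|$ in the absence of trapped geodesics, and observed that it fails on the hemisphere.

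Let $P=-n^{-1/2}\cP n^{-1/2}$. This operator is self-adjoint in $L^2(\R^d)$, with principal symbol $g-1$. Choose $\phi\in C^\infty(\R^d)$ which equals $x_1$ near $\Gamma$, is positive in $\Omega$, negative outside $\overline\Omega$, and constant near infinity. Choose a real $\psi_1\in C_0^\infty((-1,1))$ with $\psi_1(s)=s$ for $|s|\le1/2$, and $\psi\in C_0^\infty((-1/2,1/2);[0,1])$ equal to $1$ near $0$. Put
$$Q=\psi_1(P),\qquad U(t)=e^{itQ/h},\qquad X_t=U(t)\phi U(-t).$$
By the functional calculus \cite[Chapter 8]{DS}, $Q$ and $\psi(P)$ have Weyl symbols $\psi_1(g-1)$ and $\psi(g-1)$ modulo $hS(1)$. By Egorov's theorem \cite[Chapter IV]{Ro}, for bounded $t$ conjugation by $U(t)$ preserves bounded subsets of $\Op(S(1))$. Modulo $hS(1)$, it composes symbols with the Hamilton flow of $\psi_1(g-1)$.

We need two lemmas, neither of which uses (\ref{weak}). The first is a version, for wide spectral windows, of the $h^{-1/4}$ bound for restrictions to hypersurfaces \cite{Ta}, \cite{BGT}.

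\begin{lemma}\label{restr}
If ${\rm supp}\,F\subset\{|x_1|\le\ell\}$, then $\|\langle P/h\rangle^{-1/3}F\|\lesssim h^{1/12}\|F\|$.
\end{lemma}

{\it Proof.} Let $E=\one_{|\phi|\le\ell}$. We first show that for some $t_0>0$,
\begin{equation}\label{disp}
\|EU(t)\psi(P)E\|^2\lesssim h^{1/3}|t|^{-1},\qquad0<|t|\le t_0 .
\end{equation}
Let $v=U(t)\psi(P)Ev_0$ with $\|v_0\|=1$. Then $\|X_tv\|=\|\phi\psi(P)Ev_0\|\lesssim\ell$. Write $X_t=\phi+tA_t$, where
$$A_t=t^{-1}\int_0^tU(s)A_0U(-s)\,ds,\qquad A_0=ih^{-1}[Q,\phi].$$
The operators $K_t=ih^{-1}[A_t,\phi]$ are bounded in $\Op(S(1))$, and $K_t=K_0+O(|t|)$. On $\{|g-1|\le1/2\}$ the principal symbol of $K_0$ is $k(x)=2g(x,\nabla\phi)$, which is positive near $\Gamma$. In particular $\|(K_0-k)v\|\lesssim h$.

Take a real $\eta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and a primitive $\vartheta$ of $\eta^2$. We evaluate both at $\phi/\ell$. Since $[K_t,\phi]=O(h)$ and $h/\ell=h^{1/3}$, the formulas (\ref{duh}) give
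$$[K_t,\eta]=O(h^{1/3}),\qquad ih^{-1/3}[A_t,\vartheta]=\eta K_t\eta+O(h^{1/3}).$$
As $t[A_t,\vartheta]=[X_t,\vartheta]$, we obtain for small $|t|$
$$\|\eta v\|^2\lesssim h^{-1/3}|t|^{-1}|\langle[X_t,\vartheta]v,v\rangle|+h^{1/3}\lesssim h^{-1/3}\ell|t|^{-1}+h^{1/3}.$$
This is (\ref{disp}).

Next choose $\varrho\in\mathcal S(\R)$ with $\varrho\ge0$, $\varrho\ge1$ on $[-1,1]$ and ${\rm supp}\,\widehat\varrho\subset[-t_0,t_0]$. For $1\le K\le h^{-1/3}$ we have
$$\one_{|P|\le Kh}\le\varrho(P/Kh)\psi(P)=(2\pi)^{-1}\int\widehat\varrho(s)U(s/K)\psi(P)\,ds .$$
By (\ref{disp}), $\|\one_{|P|\le Kh}E\|^2=\|E\one_{|P|\le Kh}E\|\lesssim h^{1/6}K^{1/2}$. For larger $K$ this bound is trivial. The lemma follows by summing over dyadic $K$, since $\sum K^{-1/3}K^{1/4}<\infty$.
\eproof

The second lemma carries smallness from the exterior into a layer of width $M\ell$.

\begin{lemma}\label{carl}
Let $w\in H^2(\R^d)$ satisfy (\ref{layer}). Suppose that $\|w\|+\|F_0\|\lesssim1$ and $\|w\|_{L^2(\R^d\setminus\Omega)}+\|F\|\lesssim h^{1/4}$. Then, for every fixed $M\ge1$,
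$$\|\one_{\phi\le M\ell}\,w\|=O(h^{1/5}).$$
\end{lemma}

{\it Proof.} Let $Y=\cU w$. We must estimate $Y$ on $0\le s\le M$. Fix a large $S>M$, on which the constants may depend, and let $I=(-2,S+1)$. Take $\chi\in C_0^\infty(I;[0,1])$ equal to $1$ on $[-1,S]$.

Since $w$ is bounded in $H^2$, the function $Y''+BY$ is bounded in $L^2(I\times\Gamma)$. For scalar $z$ and $t<0$, integration by parts gives
$$|t|\int\chi|z|^2\lesssim\int_I(|z|^2+|z''+tz|^2).$$
Applying this to the eigenvalues $t\le-1/\ell$ of $B$, we see that $(1-\Pi)Y$ has norm $O(h^{1/3})$ on $(0,M)$.

For $Y_0=\Pi Y$ we use a Carleman estimate. By (\ref{eqY})--(\ref{Pi}),
\begin{equation}\label{ineq}
\|Y_0''+(B-i)Y_0\|_0\le C\|Y_0\|_0+b(s)\quad\mbox{on }I,\qquad\|b\|_{L^2(I)}\lesssim h^{1/4}.
\end{equation}
Let $\varphi(s)=K(S+1-s)^2/2$, where $K>0$. For compactly supported $z$ and any $\sigma\in\mathbb C$, expanding the square gives
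$$K^{1/2}\|e^\varphi z\|\le\|e^\varphi(z'-\sigma z)\|.$$
Suppose now that $z''-\sigma^2z=k_0+k_1'$, where $|\sigma|\ge1$ and $z,k_1$ have compact support. The functions $z_\pm=z'-k_1\pm\sigma z$ satisfy $z_\pm'\mp\sigma z_\pm=k_0\pm\sigma k_1$ and $z_+-z_-=2\sigma z$. Hence
$$K^{1/2}\|e^\varphi z\|\le\|e^\varphi k_0\|+\|e^\varphi k_1\|.$$
We apply this to the coefficients of $\chi Y_0$ in an eigenbasis of $B$, with
$$\sigma^2=i-t,\qquad k_1=2\chi'Y_0,\qquad k_0=\chi(Y_0''+(B-i)Y_0)-\chi''Y_0 .$$
For large $K$ the term $C\|Y_0\|_0$ in (\ref{ineq}) is absorbed. The norm of $Y_0$ is $O(h^{1/4})$ on $(-2,-1)$ and $O(1)$ on $(S,S+1)$. Therefore
$$e^{K(S+1-M)^2/2}\|Y_0\|_{L^2((0,M)\times\Gamma)}\lesssim e^{K(S+3)^2/2}h^{1/4}+e^{K/2}.$$
Choose $K$ so that $e^{K(S+3)^2/2}=h^{-1/4}$. The norm on the left is then $O(h^{a/4})$, where $a=((S+1-M)^2-1)/(S+3)^2$. It remains to take $S$ so large that $a\ge4/5$.
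\eproof

{\it Proof of Theorem \ref{loss}.} If (\ref{K}) fails, there is a sequence $h\to0$ along which
$$\|w\|=1,\qquad\|w\|_{L^2(\R^d\setminus\Omega)}+\|F\|=o(h^{1/4}),\qquad\|F_0\|=o(1).$$
Put $v=\one_{|P|\le\ell}\,n^{1/2}w$. Then $\|v-n^{1/2}w\|\lesssim\ell^{-1}\|\cP w\|=o(h^{1/4})$, so $\|v\|\gtrsim1$. By Lemma \ref{restr},
$$\|\langle P/h\rangle^{-1/3}(P/h)v\|\lesssim h^{-1/4}\|F\|+\|F_0\|\to0 .$$
Let $I=[0,2T]$, and let $H^{2/3}(I)$ be the ordinary, non-semiclassical, Sobolev space. By interpolation, the function $t\mapsto1-e^{its}$ has norm $O(|s|\langle s\rangle^{-1/3})$ in this space. Since $U(t)v=e^{itP/h}v$, the spectral theorem gives
\begin{equation}\label{time}
\|(1-U(t))v\|_{H^{2/3}(I;L^2(\R^d))}\to0 .
\end{equation}

Consider the operators $X_t$, $t\in I$, together with $X_*=\psi(P)$. Their symbols satisfy the hypothesis of Theorem \ref{cover}. Indeed, where $|g-1|\ge1/2$ the symbol of $X_*$ is $O(h)$. Where $|g-1|\le1/2$ the flow is that of $H_g$. By (\ref{weak}) and homogeneity, the trajectory then meets $\{\phi\le0\}$ at some $t\in I$, and the symbol of this $X_t$ is at most $Ch\le\ell$.

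Fix $M$ as in Theorem \ref{cover}. Since $\psi=1$ on $[-\ell,\ell]$, we have $\Theta_*v=0$ for small $h$. For $t\in I$ we have $\Theta_t=U(t)\Theta_0U(-t)$, and therefore
$$\Theta_tv=U(t)\Theta_0v+\Theta_t(1-U(t))v .$$
The two assertions of Theorem \ref{cover} now give
\begin{equation}\label{two}
1\lesssim\int\sup_{t\in I}\|W_zU(t)\Theta_0v\|^2d\widetilde z+\int\sup_{t\in I}\|W_z(1-U(t))v\|^2d\widetilde z .
\end{equation}
In the second integral we use the embedding $H^{2/3}(I;L^2)\subset L^\infty(I;L^2)$ and then (\ref{moyal}). By (\ref{time}), this integral tends to $0$.

For the first integral let $N(t)=\|W_zU(t)\Theta_0v\|^2$. As $Q$ is self-adjoint, only $[W_z,Q]$ contributes to $N'$. By (\ref{AW}) and (\ref{ad}), $|N'|\lesssim h^{-1}\ell N=h^{-1/3}N$. Hence $\sup_IN\lesssim h^{-1/3}\int_IN\,dt$. The operator $\Theta_0$ is multiplication by $\theta(\phi/M\ell)$. So, by (\ref{moyal}) and Lemma \ref{carl}, the first integral is
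$$O(h^{-1/3}\|\Theta_0v\|^2)=O(h^{-1/3+2/5})\to0 .$$
This contradicts (\ref{two}).
\eproof

\section{Proof of Theorem \ref{main}}

The system (\ref{itp}) is unchanged when $(\lambda,m)$ is replaced by $(-\lambda,-m)$. Complex conjugation shows that the set of eigenvalues is invariant under $\lambda\mapsto-\overline\lambda$. We may thus assume that $m\ge0$ and $\re\lambda>0$. Multiply the equations by $\overline u_j$, integrate by parts, subtract, and take imaginary parts. The boundary terms cancel, and we get
\begin{equation}\label{green}
\mathcal D:=\int_\Omega m|u_1|^2=2\,\im\lambda\int_\Omega\big(n_2|u_2|^2-n_1|u_1|^2\big).
\end{equation}
By (\ref{damp}), $\|u_1\|^2_{L^2(\Omega_\delta)}\lesssim\mathcal D$. If $\mathcal D=0$, then $u_1$ and $u_2$ have zero Cauchy data and vanish by unique continuation. So $\mathcal D>0$ for every nonzero solution.

Suppose first that $h=(\re\lambda)^{-1}$ and $|\im\lambda|$ are small. If $\kappa_2=0$, then (\ref{goal}) follows from Theorems \ref{compare} and \ref{noloss}. If $\kappa_2=1/2$, it follows from Theorem \ref{compare} and (\ref{K2}), since the term $h^{-1}\|\cP_2u_2\|\lesssim|\im\lambda|\|u_2\|$ can be absorbed. For $\im\lambda\ge0$, (\ref{green}) and (\ref{goal}) give
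$$\mathcal D\lesssim\im\lambda\,\|u_2\|^2\lesssim h^{-\kappa}\,\im\lambda\ \mathcal D .$$
Hence an eigenvalue with $\im\lambda\ge0$ satisfies $\im\lambda\gtrsim h^\kappa$.

For $\im\lambda\le0$ take $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\Omega\setminus\Omega_{\delta/2}$. Apply (\ref{K}) for the first medium to $w=\chi u_1$, with $F=0$. By (\ref{ej}) and interior elliptic estimates,
$$\|u_1\|\lesssim\|u_1\|_{L^2(\Omega_\delta)}+\|mu_1\|+|\im\lambda|\|u_1\|.$$
Thus $\|u_1\|^2\lesssim\mathcal D$, and (\ref{green}) gives $\mathcal D\lesssim|\im\lambda|\mathcal D$. Hence an eigenvalue with $\im\lambda\le0$ satisfies $|\im\lambda|\gtrsim1$.

It remains to exclude a bounded sequence of eigenvalues with $\re\lambda>0$ and $\im\lambda\to0$. We may assume that it converges. Normalize the solutions by $\|u_1\|+\|u_2\|=1$. By (\ref{green}), $u_1\to0$ in $L^2(\Omega_\delta)$. Using (\ref{trace}) and (\ref{crude}) with a fixed $h$, we see that the Cauchy data of $u_1$ tend to $0$ in $H^{-1/2}(\Gamma)\times H^{-3/2}(\Gamma)$. The same then holds for $u_2$. So $\one_\Omega u_j$ solves its equation in $\R^d$ up to an error which tends to $0$ in $H^{-2}$. By ellipticity and Rellich's theorem, a subsequence converges in $L^2$. The limit solves a homogeneous elliptic equation and vanishes outside $\overline\Omega$, so it is zero by unique continuation. This contradicts the normalization.
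\eproof

\section{Proof of Theorem \ref{sharp}}

The lower bound for $|\im\lambda_k|$ comes from Theorem \ref{main}, so we only have to find eigenvalues with $\im\lambda=O(|\lambda|^{-\kappa})$. We separate variables with a spherical harmonic of degree $k\to\infty$, and pass to subsequences when needed. In this section $\nu=k+d/2-1$ and $a=(n_1/c_1)^{1/2}\neq1$. Put
$$
D_\nu(z)=\frac1\nu\Big(\frac{zJ_\nu'(z)}{J_\nu(z)}+1-\frac d2\Big),\qquad
\widetilde\lambda=\Big(\frac{\lambda^2n_1+i\lambda m}{c_1}\Big)^{1/2}=a\Big(\lambda+\frac{im}{2n_1}\Big)+O(|\lambda|^{-1}).
$$
The radial part of $u_1$ is $|x|^{1-d/2}J_\nu(\widetilde\lambda|x|)$. Let $\nu E_\nu(\lambda)$ be the logarithmic derivative at $|x|=1$ of the radial part of $u_2$. Since $c_2=1$ on $\Gamma$, $\lambda$ is an eigenvalue whenever
\begin{equation}\label{char}
c_1D_\nu(\widetilde\lambda)=E_\nu(\lambda)\ne\infty .
\end{equation}

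\begin{lemma}\label{bessel}
If $0<s<1$, then $D_\nu(s\nu+\zeta)\to(1-s^2)^{1/2}$ and $\im D_\nu(s\nu+\zeta)=O(\nu^{-1})$, locally uniformly in $\zeta\in\mathbb C$. If $s>1$, there is $\alpha\in\R$ such that, along a subsequence,
$$D_\nu(s\nu+\zeta)\to-(s^2-1)^{1/2}\tan\big(\alpha+(1-s^{-2})^{1/2}\zeta\big)$$
locally uniformly away from the poles.
\end{lemma}

{\it Proof.} Multiply $J_\nu(s\nu+\zeta)$ by a positive constant so that its Cauchy data at $\zeta=0$ form a unit vector. By Bessel's equation, every subsequence has a further subsequence converging locally uniformly in $\mathbb C$ to a nonzero solution of $y''+(1-s^{-2})y=0$ which is real on $\R$. This settles the case $s>1$.

Let $s<1$. Since $J_\nu$ is positive and increasing on $(0,\nu)$, the limit is nonnegative and nondecreasing on $\R$. So it is a multiple of $\exp((s^{-2}-1)^{1/2}\zeta)$, which gives the limit of $D_\nu$. The positive zeros $j_i$ of $J_\nu$ satisfy (see \cite[Chapter XV]{Wa})
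$$
j_i>\nu,\qquad\sum_ij_i^{-2}=\frac1{4(\nu+1)},\qquad\frac{zJ_\nu'(z)}{J_\nu(z)}=\nu-\sum_i\frac{2z^2}{j_i^2-z^2}.
$$
Hence $D_\nu$ is uniformly bounded on $|z|\le s'\nu$ for any $s'<1$. By Cauchy's estimate, $D_\nu'(s\nu+\zeta)=O(\nu^{-1})$. As $D_\nu$ is real on the real axis, the bound for its imaginary part follows.
\eproof

We will also use an elementary remark. Let holomorphic functions $H_\nu$, real on the real axis, converge near $\zeta_0\in\R$ to a function with nonzero derivative at $\zeta_0$. Then
\begin{equation}\label{imag}
|\im\zeta|\lesssim|\im H_\nu(\zeta)|\qquad\mbox{for $\zeta$ near $\zeta_0$ and large $\nu$.}
\end{equation}

{\it Case} (a). Here $E_\nu=D_\nu$. Fix $s$ strictly between $1$ and $1/a$, and put $\lambda=s\nu+\zeta$. By Lemma \ref{bessel}, one side of (\ref{char}) tends to a real constant. The other tends to a nonzero real multiple of the tangent of a nonconstant affine function of $\zeta$. The limiting equation has a simple root $\zeta_0$, so by Hurwitz's theorem (\ref{char}) has roots $\zeta_\nu\to\zeta_0$. This gives $\im\lambda=O(1)$, as required when $a>1$. If $a<1$, then $as<1<s$. The root $\zeta_0$ is then real, and the left side of (\ref{char}) has imaginary part $O(\nu^{-1})$. By (\ref{imag}), $\im\lambda=O(\nu^{-1})$.

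{\it Case} (b). Under the stereographic projection $|x|=\tan(\vartheta/2)$, the operator $n_2^{-1}\nabla c_2\nabla$ becomes the Laplacian on the hemisphere $\{\vartheta<\pi/2\}$ of $\mathbb S^d$. Write $\lambda^2=(k+z)(k+z+d-1)$. The radial part of $u_2$ is
$$\sin^k\vartheta\ {}_2F_1\Big(-\frac z2,\ \nu+\frac{z+1}2;\ \nu+1;\ \sin^2\vartheta\Big).$$
We have $d\vartheta/d|x|=1$ on $\Gamma$. Denoting Euler's Gamma function by $\mathsf G$, we get from Gauss' connection formula at the point $1$
$$
E_\nu(\lambda)=\frac2\nu\cdot\frac{\mathsf G(\nu+1+\frac z2)\,\mathsf G(\frac{1-z}2)}{\mathsf G(\nu+\frac{1+z}2)\,\mathsf G(-\frac z2)} .
$$
Put $z=1+\nu^{-1/2}\zeta$, with $\zeta$ in a compact subset of $\mathbb C\setminus\{0\}$. Then
$$
E_\nu(\lambda)\to\frac2{\sqrt\pi\,\zeta},\qquad\lambda=\nu+\frac32+o(1),\qquad|\im\lambda|\lesssim\nu^{-1/2}|\im\zeta| .
$$
By Lemma \ref{bessel} with $s=a$, the left side of (\ref{char}) tends to a constant $b$. This constant is finite and nonzero; for $a>1$ this is because the tangent is evaluated at a nonreal point. Hurwitz's theorem gives roots $\zeta_\nu\to2/(\sqrt\pi\,b)$. Thus $\im\lambda=O(\nu^{-1/2})$, as required when $a>1$. If $a<1$, then $b$ is real and the left side of (\ref{char}) has imaginary part $O(\nu^{-1})$. By (\ref{imag}), $\im\zeta_\nu=O(\nu^{-1})$, and so $\im\lambda=O(\nu^{-3/2})$.
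\eproof

\section{Proof of Theorem \ref{trap}}

Take $\delta$ so small that $\{|x_1|\le2\delta\}$ avoids $\overline{\mathcal O}$ and lies in the set where the cut-off in (\ref{res}) equals $1$. The arguments of Sections 2 and 3 are local near $\Gamma$ and remain valid. The Dirichlet condition on $\partial\mathcal O$ affects neither (\ref{green}) nor the compactness argument at the end of Section 7. Write $\tau=\tau_2(1/h)$ and $\cP=\cP_2$. In view of (\ref{green}) and Theorem \ref{compare}, it suffices to prove that
\begin{equation}\label{last}
\|u_2\|\lesssim\tau h^{-k_2/4}\,\cC_2(u_2)
\end{equation}
when $h$ and $\tau|\im\lambda|$ are small.

Let $v$ belong to the domain of $G$ and be supported in $\overline{\Omega\cup\cV}$. Letting $\epsilon\to0^+$ in the identity $v=(G-z^2)^{-1}(G-z^2)v$, $z=h^{-1}+i\epsilon$, we deduce from (\ref{res}) that
\begin{equation}\label{res2}
\|v\|\lesssim\tau h^{-1}\|\cP v\|.
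\end{equation}
Let $w$, defined outside $\mathcal O$, be the extension of $u_2$ across $\Gamma$ given by Theorem \ref{data}.

Suppose that $k_2=1$. Extend the coefficients smoothly into $\mathcal O$ and put $b=(\cP+ihn_2)^{-1}\ell F$ on $\R^d$. By Lemma \ref{restr} and ellipticity, $\|b\|_{H^2}\lesssim h^{-1/4}\|F\|$. If $\chi_1\in C_0^\infty(\cV)$ equals $1$ near $\Gamma$, then
$$\cP(w-\chi_1b)=hF_0+ihn_2\chi_1b-[\cP,\chi_1]b .$$
So (\ref{res2}) gives $\|w\|\lesssim\tau(\|F_0\|+h^{-1/4}\|F\|)$. Now (\ref{last}) follows from (\ref{ext}) and (\ref{ej}).

For $k_2=0$ we use a variant of \cite[Proposition 2.2]{CPV} which allows a source in the layer.

\begin{lemma}\label{concave}
Let $\Gamma$ be $g_2$-strictly concave. There is $\delta_1>0$ such that every $w\in H^2(\cV)$ satisfying (\ref{layer}) in $\cV$ obeys
$$\|w\|_{H^2(|x_1|<\delta_1)}\lesssim D:=\|w\|_{L^2(\cV\setminus\Omega)}+\|F\|+\|F_0\|+h^{1/2}\|w\|_{H^2(\cV)} .$$
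\end{lemma}

{\it Proof.} Let $v=c_2^{1/2}w$, and let $P_0$ and $p=\xi_1^2-r$ be as in Section 4. Strict concavity means that $\partial_{x_1}r<0$ where $x_1=r=0$. Hence there are $K>0$ and $\delta_1<\delta/3$ such that $2K\xi_1^2-\partial_{x_1}r>0$ on $\{p=0,\ |x_1|\le2\delta_1\}$. Take $\chi\in C_0^\infty((-2\delta_1,2\delta_1))$ nonnegative, equal to $1$ on $[-\delta_1,\delta_1]$ and nonincreasing on $[0,\infty)$. For $a=\chi(x_1)^2e^{-Kx_1}\xi_1$ we have
$$-H_pa=e^{-Kx_1}\big(\chi^2(2K\xi_1^2-\partial_{x_1}r)-4\chi\chi'\xi_1^2\big).$$
Let $\widetilde\chi\in C_0^\infty((-\delta,\delta))$ equal $1$ on ${\rm supp}\,\chi$, and let $\chi_-\in C_0^\infty((-\delta,0))$ equal $1$ on $[-2\delta_1,-\delta_1]$. For a large constant $C$ we then have, everywhere,
$$-H_pa+C\widetilde\chi^2p^2+C\chi_-^2\ge C^{-1}\chi^2 .$$
Let $A$ be the symmetric first order differential operator with symbol $a$. The sharp G{\aa}rding inequality gives
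$$\|\chi v\|^2\lesssim h^{-1}|\langle P_0v,Av\rangle|+D^2 .$$
As in Section 4, Lemma \ref{rellich} on $(-2,\delta_1/\ell)$ bounds the first term by a multiple of $D(\|\chi v\|_{H^2}+D)$. By ellipticity, $\|\chi v\|_{H^2}\lesssim\|\chi v\|+D$. The lemma follows.
\eproof

Apply (\ref{res2}) to $\chi_2w$, where the smooth function $\chi_2$ vanishes outside $\Omega$ and near $\Gamma$, and equals $1$ on $\Omega\setminus\Omega_{\delta_1}$. With Lemma \ref{concave}, (\ref{ext}) and interior elliptic estimates, this gives
$$\|w\|\lesssim\tau\big(\cC_2(u_2)+|\im\lambda|\|u_2\|+h^{1/2}\|w\|\big).$$
When $k_2=0$ we have $\tau h^{1/2}\to0$. Since $\|u_2\|\lesssim\|w\|+\cC_2(u_2)$, the last two terms can be absorbed, and (\ref{last}) follows.
\eproof

\end{document}
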